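\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\title{A Short Proof of Relative Serre Duality for Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\uw}{\underline{w}}
\newcommand{\uv}{\underline{v}}
\newcommand{\ux}{\underline{x}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\FT}{\mathrm{FT}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

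\begin{document}

\begin{abstract}
Gorsky, Hogancamp, Mellit, and Nakagane conjectured, and Sandvik proved for every finite Coxeter group, that the relative full twist intertwines the two adjoints of parabolic induction for Hecke categories.
We give a short proof in the same generality.
After half of the twist is moved to the other side of a Hom space, the theorem reduces to two instances of the orthogonality of standard and costandard objects.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bott--Samelson Bimodules}

A realization $\h$ of a Coxeter system $(W,S)$ determines Abe's monoidal category of Bott--Samelson bimodules \cite{Abe1}.
We write $D$ for its bounded homotopy category, known as the \emph{mixed derived category}, and $\star$ for the product.
The positive and negative braid lifts of an element $w \in W$ give Rouquier complexes $\Delta_w$ and $\nabla_w$ in $D$, called the \emph{standard} and \emph{costandard} objects.

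Three properties of these objects are familiar for arbitrary Coxeter groups \cite{Rou, LW, ARV}.
They multiply as in the braid group, each of the two families generates $D$, and the two families are dual to each other under $\Hom$.
These properties, stated in Proposition \ref{prop:basic}, are all that our argument uses.

\subsection{Relative Serre Duality}

For $I \subseteq S$, the mixed derived category $D_I$ of the parabolic subgroup $W_I$ is a full subcategory of $D$.
The inclusion $\iota$, called \emph{parabolic induction}, has a left adjoint $\iota^L$ and a right adjoint $\iota^R$.
When $W$ is finite, the \emph{relative full twist} $\FT_{W,I}$ is the full twist of $W$ divided by that of $W_I$.
Our subject is \cite[Conjecture 1.8]{GHMN}, in the two-sided form given in \cite{San1}.

\begin{conjecture}[now a theorem of Sandvik]\label{conj}
For finite $W$, the following hold.
\begin{enumerate}
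\item The functors $\iota^L(\FT_{W,I} \star -)$ and $\iota^L(- \star \FT_{W,I})$ are both isomorphic to $\iota^R$.
\item The functors $\FT_{W,I} \star \iota(-)$ and $\iota(-) \star \FT_{W,I}$ are isomorphic.
\end{enumerate}
\end{conjecture}

The earlier work is as follows.
\begin{enumerate}
\item Gorsky, Hogancamp, Mellit, and Nakagane \cite{GHMN} treated $S_r \times (S_1)^{n-r} \subseteq S_n$. Their result was preceded by the description of the Serre functor of category $\mathcal{O}$ in \cite{BBM} and by K\'alm\'an's identity in the Hecke algebra \cite{Kal}.
\item Ho and P. Li \cite{HL} proved the duality for Weyl groups using graded sheaves. They first handle $I = \varnothing$, and reach general $I$ through ind-completions and the adjoint functor theorem.
\item C. Li \cite{Li} proved the duality for dihedral groups, under conditions on the realization. Elias and Hogancamp \cite{EH} proved the centrality of the full twist in the diagrammatic setting, which gives (2) there.
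\item Sandvik \cite{San1} proved the whole conjecture, adapting the method of Ho and Li to the recollement formalism of \cite{ARV}. Eteve \cite[Theorem 2.8.3]{Ete} has since followed Sandvik's proof for free-monodromic Hecke categories.
\end{enumerate}

We prove Conjecture \ref{conj} again, for all the groups and realizations allowed in \cite{San1}; see Theorem \ref{thm:main} and Corollary \ref{cor:commute}.
Let $w_0$ and $w_I$ be the longest elements of $W$ and $W_I$, and put $u = w_0 w_I$.
The proof rests on the two identities
\[
\Hom(\FT_W \star \nabla_x, \Delta_y) \cong \Hom(\Delta_{w_0 x}, \nabla_{w_0 y})
\qquad\text{and}\qquad
\Hom(\FT_{W,I}, \nabla_y) \cong \Hom(\Delta_u, \nabla_{uy})
\]
for $x \in W$ and $y \in W_I$.
Each is obtained by moving one invertible factor across the $\Hom$, and in each the right-hand side is known by orthogonality.

From \cite{HL, San1} we keep the division of the problem into a statement about the kernel of $\iota^R$ and a statement about a morphism out of the twist.
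Cutting the full twist in half is an old idea (see \cite{BBM, Kal} and \cite[\S2.1]{GHMN}), and the factorization of $\FT_{W,I}$ behind the second identity is noted in \cite[\S1.1]{GHMN}.
The simplifications are the following.
\begin{enumerate}
\item The earlier proofs need $\iota^L$ to be linear over $D_I$. In \cite{San1} this is prepared by proving that $D$ is rigid and studying actions of $D_I$ on locally closed subsets of $W$. We need neither linearity nor rigidity of $D$.
\item The first identity replaces the comparison of the kernels of $\iota^R$ and $\iota^L$ by way of a Bruhat-closed subset of $W$.
\item The second identity replaces the $\infty$-categorical reduction in \cite{HL}, and the support estimate for the cone of a morphism $\FT_W \to \FT_{W_I}$ in \cite{San1}. As a result, the Bruhat order and the pushforward and pullback functors of \cite{ARV} are not used.
\item Part (2) of the conjecture follows from part (1) by uniqueness of adjoints, with no further computation in the braid group.
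\end{enumerate}

The proof itself is Section \ref{sec:duality}.
The background it uses is also used in \cite{San1}, where it is imported from \cite{ARV} and \cite[Appendix B]{San2}.
Since \cite{ARV} is written for the diagrammatic category, we include in \S\ref{sec:background} a direct proof of that background for Abe's bimodules.
A reader who accepts Proposition \ref{prop:basic} can skip \S\ref{sec:background}.

\section{Hecke Categories}

In this section $W$ need not be finite.
Let $\h$ be a realization of $(W,S)$ over a noetherian domain.
As in \cite{San1}, we impose the hypotheses of \cite{Abe2}: Demazure surjectivity, and the vanishing of the two-colored quantum binomial coefficients $\genfrac{[}{]}{0pt}{}{m_{st}}{k}$ for $0 < k < m_{st} < \infty$.
Let $R = \Sym(\h^*)$, with $\h^*$ in degree $2$, and let $Q$ be its field of fractions.

\subsection{Abe--Bott--Samelson Bimodules}

An object of Abe's category $\cC$ is a finitely generated graded $R$-bimodule $M$, flat as a right module, with a finite decomposition $M \otimes_R Q = \bigoplus_{w \in W} M_Q^w$ such that $mf = w(f)m$ for $m \in M_Q^w$ and $f \in R$.
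Morphisms are bimodule maps of degree zero which respect the decompositions.
The category is monoidal under $\otimes = \otimes_R$, with unit $R$ and $(M \otimes N)_Q^w = \bigoplus_{xy = w} M_Q^x \otimes_Q N_Q^y$.
We denote the grading shift by $(1)$.

For $s \in S$, the bimodule $B_s = R \otimes_{R^s} R(1)$ is an object of $\cC$ with one-dimensional components at $e$ and $s$, and no others.
For an expression $\ux = (s_1, \ldots, s_k)$, put $B_{\ux} = B_{s_1} \otimes \cdots \otimes B_{s_k}$.
Let $\cA^{\oplus}(\h, W) \subseteq \cC$ be the full subcategory of finite direct sums of shifts of the $B_{\ux}$.
(In \cite{San1} only the roots are inverted in $Q$. This gives the same category $\cA^{\oplus}(\h, W)$, because the $B_{\ux}$ are free over $R$.)

\subsection{Mixed Derived Categories}

Put $D = K^b \cA^{\oplus}(\h, W)$, a full monoidal subcategory of $(K^b \cC, \star)$.
For $I \subseteq S$, put $D_I = K^b \cA^{\oplus}(\h, W_I)$, a full monoidal subcategory of $D$.
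For objects of $K^b\cC$, we write
\[
\Hom^{\bullet}(\cF, \cG) = \bigoplus_{m, n \in \Z} \Hom(\cF, \cG(n)[m]).
\]
The product $\star$ makes this a bimodule over $R = \Hom^{\bullet}(R,R)$.
Angle brackets denote the smallest strictly full triangulated subcategory containing the given objects and their grading shifts.
The vanishing of $\Hom^{\bullet}$ between two such subcategories can be checked on generators.

\subsection{Standard and Costandard Objects}

For $s \in S$, choose $\delta_s \in \h^*$ with $\langle \delta_s, \alpha_s^{\vee} \rangle = 1$.
Define complexes, with $B_s$ in degree zero,
\[
\Delta_s = \bigl[ B_s \xrightarrow{m_s} R(1) \bigr]
\qquad\text{and}\qquad
\nabla_s = \bigl[ R(-1) \xrightarrow{d_s} B_s \bigr],
\]
where $m_s(f \otimes g) = fg$ and $d_s(1) = \delta_s \otimes 1 - 1 \otimes s(\delta_s)$.
Given a reduced expression $w = s_1 \cdots s_k$, put $\Delta_w = \Delta_{s_1} \star \cdots \star \Delta_{s_k}$ and $\nabla_w = \nabla_{s_1} \star \cdots \star \nabla_{s_k}$.
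In particular $\Delta_e = \nabla_e = R$.
These agree with the objects defined by recollement in \cite{ARV, San1}; see \cite[Proposition 6.11]{ARV}.

\begin{proposition}[{cf.\ \cite[Proposition 6.11, Lemmas 6.9 and 6.6]{ARV}}]\label{prop:basic}
Let $x, y \in W$ and $I \subseteq S$.
\begin{enumerate}
\item \textup{(Braid relations)} Up to isomorphism, $\Delta_x$ and $\nabla_x$ do not depend on the reduced expression. Thus $\Delta_x \star \Delta_y \cong \Delta_{xy}$ and $\nabla_x \star \nabla_y \cong \nabla_{xy}$ when $\ell(xy) = \ell(x) + \ell(y)$. Moreover, $\Delta_x$ is invertible with inverse $\nabla_{x^{-1}}$.
\item \textup{(Generation)} $D_I = \langle \Delta_w : w \in W_I \rangle = \langle \nabla_w : w \in W_I \rangle$.
\item \textup{(Orthogonality)} If $x \neq y$, then $\Hom^{\bullet}(\Delta_x, \nabla_y) = 0$. There is a morphism $c_x : \Delta_x \to \nabla_x$ which is a basis of $\Hom^{\bullet}(\Delta_x, \nabla_x)$ both as a left and as a right $R$-module.
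\end{enumerate}
\end{proposition}

\subsection{Parabolic Induction}

Let $\iota : D_I \to D$ be the inclusion, which we usually omit from formulas.
We recall a general fact (cf.\ \cite[Lemma 3.1]{Bon}).
Suppose that a triangulated category is generated by triangulated subcategories $\mathcal{X}$ and $\mathcal{Y}$ with $\Hom(\mathcal{X}, \mathcal{Y}) = 0$.
Then each object $\cF$ lies in a distinguished triangle $X \to \cF \to Y \to$ with $X \in \mathcal{X}$ and $Y \in \mathcal{Y}$.
The assignment $\cF \mapsto X$ is right adjoint to the inclusion of $\mathcal{X}$, and $\cF \mapsto Y$ is left adjoint to the inclusion of $\mathcal{Y}$.

By generation and orthogonality, this applies to the pairs $(\langle \Delta_x : x \notin W_I \rangle, D_I)$ and $(D_I, \langle \nabla_x : x \notin W_I \rangle)$.
Hence $\iota$ has a left adjoint $\iota^L$ and a right adjoint $\iota^R$, and for $\cF \in D$ the counit fits into a distinguished triangle
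\begin{equation}\label{eq:triangle}
\iota^R \cF \to \cF \to \cN \to, \qquad \cN \in \langle \nabla_x : x \notin W_I \rangle.
\end{equation}

\subsection{Proof of Proposition \ref{prop:basic}}\label{sec:background}

Following Libedinsky and Williamson \cite{LW}, we compare $\nabla_w$ with the object $R_w \in \cC$, which is $R$ with its right action twisted by $w$ and its only component at $w$.
Note that $R_x \otimes R_y \cong R_{xy}$.
Write $1^{\otimes} = 1 \otimes \cdots \otimes 1 \in B_{\ux}$.
We quote two results of Abe.
\begin{enumerate}
\item[(A)] For $M, N \in \cC$ there is a natural bijection $\Hom(B_s \otimes M, N) \cong \Hom(M, B_s \otimes N)$ \cite[Lemma 2.15]{Abe1}.
\item[(B)] If $\uw$ and $\uw'$ are reduced expressions for the same element, then some morphism $B_{\uw} \to B_{\uw'}$ sends $1^{\otimes}$ to $1^{\otimes}$. This is \cite[Theorem 1.2]{Abe2} for one braid move, and follows in general by Matsumoto's theorem.
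\end{enumerate}

We begin in rank one.
Since $s$ acts nontrivially on $R$, bimodule maps between objects with components only at $e$ and $s$ respect the decompositions.
Two examples are
\[
p_s : B_s \to R_s(1), \quad f \otimes g \mapsto f s(g),
\qquad\qquad
j : B_s(1) \to B_s \otimes B_s, \quad f \otimes g \mapsto f \otimes 1 \otimes g.
\]
The composite $\theta = (\id \otimes p_s) \circ j$ sends $f \otimes g$ to $f \otimes s(g)$, so it is an isomorphism.

We have $R = R^s \oplus R^s \delta_s$ \cite[Lemma 2.10]{Abe1} and $(\id \otimes d_s)(f \otimes g) = f \otimes \delta_s \otimes g - f \otimes 1 \otimes s(\delta_s) g$.
Hence $\id \otimes d_s$ and $j$ identify $B_s \otimes B_s$ with $B_s(-1) \oplus B_s(1)$.
As $(m_s \otimes \id) \circ j = \id$, two Gaussian eliminations reduce
\[
\Delta_s \star \nabla_s = \bigl[ B_s(-1) \to (B_s \otimes B_s) \oplus R \to B_s(1) \bigr]
\]
to $R$. Symmetrically, $\nabla_s \star \Delta_s \cong R$.

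The elements $1 \otimes 1$ and $d_s(1)$ form a basis of $B_s$ as a left module, and $p_s$ sends them to $1$ and $0$.
So for every $w \in W$ we have an exact sequence of bimodules
\begin{equation}\label{eq:ses}
0 \to R_w(-1) \xrightarrow{d_s \otimes \id} B_s \otimes R_w \xrightarrow{p_s \otimes \id} R_{sw}(1) \to 0.
\end{equation}
Its first map stays injective over $Q$, so applying $\Hom^{\bullet}(M, -)$ for $M \in \cC$ gives a left exact sequence.

For a reduced expression $\uw = (s_1, \ldots, s_k)$ of $w$, let $p_{\uw} = p_{s_1} \otimes \cdots \otimes p_{s_k} : B_{\uw} \to R_w(k)$.
If $\ux$ is an expression with at most $\ell(w)$ letters, then
\begin{equation}\label{eq:short}
\Hom^{\bullet}(B_{\ux}, R_w) =
\begin{cases}
R \, p_{\ux} & \text{if $\ux$ is a reduced expression for $w$,} \\
0 & \text{otherwise.}
\end{cases}
\end{equation}
Indeed, a morphism $\varphi$ is determined by its effect on $(B_{\ux})_Q^w$, whose dimension is the number of subexpressions of $\ux$ with product $w$.
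This number is $1$ in the first case and $0$ in the second.
In the first case $\varphi = q \, p_{\ux}$ for some $q \in Q$, and $q = \varphi(1^{\otimes})$ lies in $R$.

The next lemma is a weak form of Libedinsky's light leaves construction \cite{Lib}.
We suppress grading shifts in its statement and proof.

\begin{lemma}\label{lem:lift}
Let $M = B_{\ux}$ for any expression $\ux$, and let $\uw$ be a reduced expression for $w$.
Every morphism $M \to R_w$ factors through $p_{\uw}$.
\end{lemma}

\begin{proof}
By (B) and \eqref{eq:short}, the maps $p_{\uw}$ for different reduced expressions of $w$ factor through one another, so we may choose $\uw$ freely.
We induct on the length of $\ux$.
If $M = R$, there are no nonzero morphisms unless $w = e$, and then $p_{\uw} = \id$.
Assume the lemma for $M$ and all $w$.
By (A), the lemma for $B_s \otimes M$ says that every $\varphi : M \to B_s \otimes R_w$ factors through $\id \otimes p_{\uw}$.

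Suppose $\ell(sw) > \ell(w)$.
By induction, $(p_s \otimes \id) \varphi = (p_s \otimes p_{\uw}) \psi$ for some $\psi : M \to B_s \otimes B_{\uw}$.
By \eqref{eq:ses} and induction again, $\varphi - (\id \otimes p_{\uw}) \psi = (d_s \otimes \id) \, p_{\uw} \, \psi'$ for some $\psi' : M \to B_{\uw}$.
Then $\psi + (d_s \otimes \id) \psi'$ lifts $\varphi$.

Suppose $\ell(sw) < \ell(w)$, and choose $\uw = (s, \uv)$.
By the previous case, $(\theta \otimes \id)^{-1} \varphi$ factors through $\id \otimes p_{\uv}$.
Hence $\varphi$ factors through $\theta \otimes p_{\uv} = (\id \otimes p_{\uw})(j \otimes \id)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:basic}]
We claim that, whichever reduced expression is used to define $\nabla_w$, there is an isomorphism of $R$-bimodules
\begin{equation}\label{eq:rep}
\Hom^{\bullet}(\cF, \nabla_w) \cong \Hom^{\bullet}(\cF, R_w(\ell(w))),
\end{equation}
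preserving degrees and natural in $\cF \in D$.
It is induced by the product of the chain maps $\nabla_s \to R_s(1)$ given by the $p_s$.
For $w = e$ there is nothing to prove.
If the expression begins with $s$ and $w = sv$, this product factors as
\[
\nabla_s \star \nabla_v \to \nabla_s \star R_v(\ell(v)) \to R_w(\ell(w)).
\]
The first arrow induces a bijection by induction, since $\Hom^{\bullet}(\cF, \nabla_s \star -) \cong \Hom^{\bullet}(\Delta_s \star \cF, -)$.
The cone of the second is a shift of the complex \eqref{eq:ses} for $v$.
The functor $\Hom^{\bullet}(B_{\ux}, -)$ keeps this complex exact by Lemma \ref{lem:lift}, because $p_{(s, \uv)}$ factors through $p_s \otimes \id$.
The $B_{\ux}$ generate $D$, so the claim follows.

(1) By \eqref{eq:rep} and Yoneda's lemma, $\nabla_w$ does not depend on the reduced expression.
By the rank one computation its inverse is $\Delta_{w^{-1}}$, formed from the reversed expression, so this does not depend on the expression either.

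(2) The object $B_s$ lies in both $\langle R, \Delta_s \rangle$ and $\langle R, \nabla_s \rangle$.
By (1), one of $\Delta_w \star \Delta_s$ and $\Delta_w \star \nabla_s$ is $\Delta_{ws}$.
Hence $\Delta_w \star B_s \in \langle \Delta_w, \Delta_{ws} \rangle$.
The subcategory $\langle \Delta_w : w \in W_I \rangle$ of $D_I$ therefore contains $R$ and is stable under $- \star B_s$ for $s \in I$, so it equals $D_I$.
The same argument applies to the $\nabla_w$.

(3) The equivalence $\Delta_{y^{-1}} \star - \star \nabla_{x^{-1}}$ identifies $\Hom^{\bullet}(\Delta_x, \nabla_y)$ with $\Hom^{\bullet}(\Delta_{y^{-1}}, \nabla_{x^{-1}})$, so we may assume $\ell(x) \leq \ell(y)$.
The complex $\Delta_x$ has $B_{\ux}$ in degree zero, with $\ux$ reduced for $x$, and its other terms involve only shorter expressions.
By \eqref{eq:rep} and \eqref{eq:short}, $\Hom^{\bullet}(\Delta_x, \nabla_y)$ is zero if $x \neq y$ and is $R \, p_{\ux}$ if $x = y$.
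Since $p_{\ux} \cdot f = x(f) \, p_{\ux}$, the morphism $c_x$ corresponding to $p_{\ux}$ is a basis on both sides.
\end{proof}

\section{Relative Serre Duality}\label{sec:duality}

From now on $W$ is finite and $I \subseteq S$ is fixed.
The full twists and the relative full twist are the invertible objects
\[
\FT_W = \Delta_{w_0} \star \Delta_{w_0}, \qquad
\FT_{W_I} = \Delta_{w_I} \star \Delta_{w_I}, \qquad
\FT_{W,I} = \FT_{W_I}^{-1} \star \FT_W.
\]

\begin{theorem}[Relative Serre Duality]\label{thm:main}
As functors from $D$ to $D_I$,
\[
\iota^L(\FT_{W,I} \star -) \cong \iota^R \cong \iota^L(- \star \FT_{W,I}).
\]
\end{theorem}

\begin{corollary}\label{cor:commute}
We have $\FT_{W,I} \star \cG \cong \cG \star \FT_{W,I}$, naturally in $\cG \in D_I$.
\end{corollary}

We need two lemmas, one for each identity in the introduction.
Recall that $\ell(w_0 x) = \ell(w_0) - \ell(x)$ for all $x \in W$.
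By the braid relations,
\begin{equation}\label{eq:w0}
\Delta_a \star \Delta_b \cong \Delta_{w_0} \quad\text{and}\quad \nabla_a \star \nabla_b \cong \nabla_{w_0} \qquad\text{whenever } ab = w_0.
\end{equation}

\begin{lemma}\label{lem:outside}
If $x \notin W_I$ and $\cG \in D_I$, then $\Hom^{\bullet}(\FT_{W,I} \star \nabla_x, \cG) = 0$.
\end{lemma}

\begin{proof}
This space is isomorphic to $\Hom^{\bullet}(\FT_W \star \nabla_x, \FT_{W_I} \star \cG)$, and $\FT_{W_I} \star \cG$ lies in $D_I = \langle \Delta_y : y \in W_I \rangle$.
For $y \in W_I$, apply \eqref{eq:w0} to the pairs $(w_0 x, x^{-1})$ and $(w_0 y, y^{-1})$ to get
\[
\Hom^{\bullet}(\FT_W \star \nabla_x, \Delta_y)
\cong \Hom^{\bullet}(\Delta_{w_0} \star \nabla_x, \nabla_{w_0} \star \Delta_y)
\cong \Hom^{\bullet}(\Delta_{w_0 x}, \nabla_{w_0 y}).
\]
This vanishes by orthogonality, since $x \neq y$.
\end{proof}

Put $u = w_0 w_I$ and $v = w_0 w_I w_0$.
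Then $w_0 = w_I u^{-1} = vu = u^{-1} v$, so \eqref{eq:w0} gives
\[
\FT_W \cong \Delta_{w_I} \star \Delta_{u^{-1}} \star \Delta_v \star \Delta_u \cong \Delta_{w_I} \star \Delta_{w_I} \star \Delta_{u^{-1}} \star \Delta_u.
\]
In other words,
\begin{equation}\label{eq:half}
\FT_{W,I} \cong \Delta_{u^{-1}} \star \Delta_u.
\end{equation}

\begin{lemma}\label{lem:inside}
There is a morphism $\varepsilon : \FT_{W,I} \to R$ whose cone $\cK$ satisfies $\Hom^{\bullet}(\cK \star \cF, \cG) = 0$ for all $\cF, \cG \in D_I$.
\end{lemma}

\begin{proof}
For $y \in W_I$ we have $\ell(uy) = \ell(w_0) - \ell(w_I y) = \ell(u) + \ell(y)$.
By \eqref{eq:half}, the equivalence $\nabla_u \star -$ therefore gives an isomorphism of right $R$-modules
\[
\Hom^{\bullet}(\FT_{W,I}, \nabla_y) \cong \Hom^{\bullet}(\Delta_u, \nabla_{uy}).
\]
Taking $y = e$, let $\varepsilon$ be the morphism corresponding to $c_u$.
By orthogonality, the map
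\[
- \circ \varepsilon : \Hom^{\bullet}(R, \nabla_y) \to \Hom^{\bullet}(\FT_{W,I}, \nabla_y)
\]
is bijective for every $y \in W_I$: for $y = e$ it sends the basis $\id_R$ to the basis $\varepsilon$, and for $y \neq e$ both sides vanish.
These $\nabla_y$ generate $D_I$, so $\Hom^{\bullet}(\cK, \cG) = 0$ for all $\cG \in D_I$.
For $x \in W_I$ it follows that
\[
\Hom^{\bullet}(\cK \star \Delta_x, \cG) \cong \Hom^{\bullet}(\cK, \cG \star \nabla_{x^{-1}}) = 0,
\]
and these $\Delta_x$ also generate $D_I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The counit $\iota^R \cF \to \cF$ and the morphism $\varepsilon$ give maps, natural in $\cF \in D$,
\[
\FT_{W,I} \star \cF \longleftarrow \FT_{W,I} \star \iota^R \cF \longrightarrow \iota^R \cF.
\]
Their cones are $\FT_{W,I} \star \cN$, with $\cN$ as in \eqref{eq:triangle}, and $\cK \star \iota^R \cF$.
By Lemmas \ref{lem:outside} and \ref{lem:inside}, the functor $\Hom^{\bullet}(-, \cG)$ kills both cones for every $\cG \in D_I$.
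Hence
\begin{equation}\label{eq:left}
\Hom(\FT_{W,I} \star \cF, \cG) \cong \Hom(\iota^R \cF, \cG),
\end{equation}
naturally in $\cF \in D$ and $\cG \in D_I$.
By Yoneda's lemma, $\iota^L(\FT_{W,I} \star -) \cong \iota^R$.

Proposition \ref{prop:basic} remains true if the order of the product $\star$ is reversed and $\Delta_x, \nabla_x$ are replaced by $\Delta_{x^{-1}}, \nabla_{x^{-1}}$.
This operation does not affect $\iota^L$ or $\iota^R$, and it leaves the expression \eqref{eq:half} for the relative full twist unchanged.
The same argument thus gives
\begin{equation}\label{eq:right}
\Hom(\cF \star \FT_{W,I}, \cG) \cong \Hom(\iota^R \cF, \cG),
\end{equation}
and so $\iota^L(- \star \FT_{W,I}) \cong \iota^R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:commute}]
By \eqref{eq:left}, the functor $\cG \mapsto \FT_{W,I}^{-1} \star \cG$ is right adjoint to $\iota^R$ (cf.\ \cite[\S3.2]{HL}).
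By \eqref{eq:right}, so is $\cG \mapsto \cG \star \FT_{W,I}^{-1}$.
These two functors are therefore isomorphic.
Now multiply by $\FT_{W,I}$ on the left and on the right.
\end{proof}

\end{document}
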